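\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Qq}{\mathbb Q(q)}
\newcommand{\A}{\mathcal A}
\newcommand{\U}{\mathbf U}
\newcommand{\B}{\mathbf B}
\newcommand{\ff}{\mathbf f}
\newcommand{\LL}{\mathcal L}
\newcommand{\T}{\mathbb T}
\newcommand{\la}{\lambda}
\newcommand{\ula}{{\underline{\lambda}}}
\newcommand{\dL}{{}^\omega L}
\newcommand{\aM}{{}_\A M}
\newcommand{\dia}{\mathbin{\diamondsuit}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A direct construction of canonical bases in tensor products}
\author{Claude}
\date{Autonomous unpublished manuscript}

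\begin{abstract}
We give a short proof of the theorem of Bao and Wang on canonical bases in
tensor products of lowest and highest weight integrable modules, by writing
down a formula for the basis.
\end{abstract}

\subjclass[2020]{Primary 17B37. Secondary 20G42}

\maketitle

\section{Introduction}

Let $\U$ be a quantum group of Kac-Moody type, and let $L(\la)$ and $\dL(\la)$
be its simple integrable modules of highest weight $\la$ and lowest weight
$-\la$. Canonical bases of tensor products are due to Lusztig
\cite{Lu92, Lu93}, who treated $\dL(\la)\otimes L(\mu)$ in general, and any
number of factors in finite type. Bao and Wang \cite{BW16} extended this to all
products
\begin{equation}\label{eq:T}
\T^\ula=\dL(\la_1)\otimes\dots\otimes\dL(\la_r)\otimes
L(\la_{r+1})\otimes\dots\otimes L(\la_\ell).
\end{equation}
These constructions follow a common plan. A bar map $\Psi$ is defined through
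the quasi-$\mathcal R$-matrix $\Theta$. One shows that $\Psi$ is an involution
whose matrix on pure tensors is unitriangular and has entries in
$\Z[q,q^{-1}]$, the last point being the main one. Lusztig's lemma
\cite[24.2.1]{Lu93} then solves the equation $\Psi(v)=v$.

This note proves the main results of \cite{BW16}, Theorems~2.7 and~2.9 there,
without any of these steps. For a based module $M$, the canonical basis of
$M\otimes L(\la)$ or $\dL(\la)\otimes M$ is given by
\begin{equation}\label{eq:intro}
b\dia b'=(1+N)(1+pN)^{-1}(b\otimes b').
\end{equation}
Here $N$ is a locally nilpotent operator read off from the comultiplication,
and $p$ replaces each coefficient by the bar-invariant Laurent polynomial
congruent to it modulo $q^{-1}\Z[q^{-1}]$. The formula does not involve
$\Theta$, and a few lines show that it has the defining properties of
$b\dia b'$. The integrality of $\Theta$ on the tensor product and the identity
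$\Psi^2=1$ are consequences. Since $M$ need not be integrable or have a crystal
basis, the passage to \eqref{eq:T} needs no crystal theory either.

The ingredients have clear precedents. The vectors $(1+N)(b\otimes b')$ occur in
\cite[(2.2), (2.4)]{BW16}, where they serve to prove integrality. Correcting a
unitriangular family of bar-invariant vectors is the method of Kazhdan and
Lusztig \cite{KL79} and of the Lascoux--Leclerc--Thibon algorithm \cite{LLT96}.
Fayers \cite{Fa10} applied it to tensor products of level one modules in affine
type $A$, in order to compute a basis whose existence was known from Fock
spaces. Summing the corrections as a geometric series is a standard device in
factorization problems \cite{At63}. Our contribution is the observation that
this method, applied to those vectors, proves the whole existence theorem.

\section{Construction of the canonical bases}

Our conventions are those of \cite{Lu93}, with $q$ in place of $v$. As in
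\cite{BW16}, the root datum is $Y$-regular. We put $\A=\Z[q,q^{-1}]$.

\subsection{Weakly based modules}\label{sec:setup}

We first recall the facts which are needed to state the theorems. The proofs
use no others.

The comultiplication is given on divided powers by \cite[3.1.5]{Lu93}:
\begin{equation}\label{eq:Delta}
\begin{aligned}
\Delta(F_i^{(n)})&=\sum_{s+t=n}q_i^{-st}\,F_i^{(s)}\otimes
 \tilde K_{-si}F_i^{(t)},\\
\Delta(E_i^{(n)})&=\sum_{s+t=n}q_i^{st}\,E_i^{(t)}\tilde K_{si}\otimes E_i^{(s)}.
\end{aligned}
\end{equation}

Let $M$ be a $\U$-module with a basis $B$. Write $\aM$ for the $\A$-span of
$B$, and $m\mapsto\bar m$ for the anti-linear map (with $\bar q=q^{-1}$) which
fixes $B$ pointwise. We call $(M,B)$ \emph{weakly based} if
\begin{itemize}
\item[(a)] $B$ consists of weight vectors;
\item[(b)] $\aM$ is stable under all $E_i^{(n)}$ and $F_i^{(n)}$;
\item[(c)] $\overline{um}=\bar u\,\bar m$ for all $u\in\U$ and $m\in M$.
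\end{itemize}
A based module in the sense of \cite{BW16} is in addition integrable and
satisfies the crystal condition \cite[27.1.2(d)]{Lu93}.

The algebra ${}_\A\ff$ is spanned over $\A$ by the monomials in the divided
powers $\theta_i^{(n)}$. The canonical basis $\B$ is an $\A$-basis of it,
consisting of bar-invariant elements $c$ which are homogeneous, of degree
$|c|\in\N[I]$. For $\la\in X^+$, let $\eta\in L(\la)$ and $\xi\in\dL(\la)$ be
the highest and lowest weight vectors. The nonzero vectors $c^-\eta$ with
$c\in\B$ are distinct and form the canonical basis of $L(\la)$, which satisfies
(a)--(c); see \cite{Ka91} and \cite[14.4.11, 19.3]{Lu93}. Twisting by $\omega$
gives the same statement for the nonzero vectors $c^+\xi$ in $\dL(\la)$. These
modules will always carry these bases.

The quasi-$\mathcal R$-matrix \cite[Theorem~4.1.2]{Lu93} is a formal sum
$\Theta=\sum_{\nu\in\N[I]}\Theta_\nu$ such that
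\[
\Theta_\nu\in\U^-_\nu\otimes\U^+_\nu,\qquad \Theta_0=1\otimes1,\qquad
\Theta\,\overline{\Delta(u)}=\Delta(\bar u)\,\Theta\quad(u\in\U),
\]
where the bar on $\U\otimes\U$ is taken factor by factor.

\subsection{Bar-invariant approximations}\label{sec:approx}

Let $(M,B)$ and $(M',B')$ be weakly based modules. We assume that, for some
$\la\in X^+$,
\[
\text{(i) } M'=L(\la)\qquad\text{or}\qquad\text{(ii) } M=\dL(\la),
\]
and we choose one of the two cases if both apply. A given vector of
$M\otimes M'$ is then killed by all but finitely many $\Theta_\nu$, so
$\Psi(m\otimes m')=\Theta(\bar m\otimes\bar m')$ defines an anti-linear map.
By (c) and the last property of $\Theta$,
\begin{equation}\label{eq:compat}
\Psi(uv)=\bar u\,\Psi(v)\qquad(u\in\U,\ v\in M\otimes M').
\end{equation}

For $x=(b,b')\in B\times B'$, put $e_x=b\otimes b'$ and
\[
a_x=\begin{cases}
c^-(b\otimes\eta)&\text{in case (i), where } b'=c^-\eta,\ c\in\B,\\
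c^+(\xi\otimes b')&\text{in case (ii), where } b=c^+\xi,\ c\in\B.
\end{cases}
\]
In both cases let $d(x)=\tr|c|\in\N$, where $\tr\sum_i\nu_i i=\sum_i\nu_i$.
For $y=(b_2,b_2')$, we write $y<x$ if there is a nonzero $\nu\in\N[I]$ with
\[
\wt b_2=\wt b-\nu,\qquad \wt b_2'=\wt b'+\nu,\qquad d(y)=d(x)-\tr\nu.
\]
This is a strict partial order. It implies the order of \cite[27.3.1]{Lu93}
used in \cite{BW16}, which imposes only the conditions on weights.

\begin{lem}\label{lem:a}
We have $\Psi(a_x)=a_x$ and $a_x\in e_x+\sum_{y<x}\A e_y$.
\end{lem}

\begin{proof}
Consider case (i). Since $\U^+_\nu\eta=0$ for $\nu\ne0$, the map $\Psi$ fixes
$b\otimes\eta$. By \eqref{eq:compat} it fixes $a_x$.

Write $c$ as an $\A$-combination of monomials of degree $|c|$, and expand
$c^-(b\otimes\eta)$ by \eqref{eq:Delta}. The terms with $s=0$ in every factor
add up to $b\otimes c^-\eta=e_x$. Every other term is an $\A$-multiple of some
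$g^-b\otimes h^-\eta$, where $g,h$ are monomials with $|g|=\nu\ne0$ and
$|h|=|c|-\nu$. Expanding $g^-b$ in $B$ and $h$ in $\B$, we see that this term
lies in $\sum_{y<x}\A e_y$.

In case (ii), $\Psi$ fixes $\xi\otimes b'$, and hence $a_x$, because
$\U^-_\nu\xi=0$ for $\nu\neq0$. The terms with $s=0$ in every factor add up to
$c^+\xi\otimes b'=e_x$. The others are $\A$-multiples of vectors
$h^+\xi\otimes g^+b'$ with $g,h$ as before, and we conclude in the same way.
\end{proof}

\subsection{The canonical bases}

Let $N$ be the $\A$-linear operator on $\bigoplus_x\A e_x$ with
$Ne_x=a_x-e_x$. Define an additive map $p:\A\to\A$ by
\[
p\Big(\sum_n f_nq^n\Big)=f_0+\sum_{n>0}f_n(q^n+q^{-n}).
\]
Thus $p(f)$ is bar-invariant and $f-p(f)\in q^{-1}\Z[q^{-1}]$. We let $p$ act
on $\bigoplus_x\A e_x$ coordinate by coordinate. The following theorem contains
\cite[Theorem~2.7]{BW16}.

\begin{thm}\label{th:two}
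Let $(M,B)$ and $(M',B')$ be as in \S\ref{sec:approx}, and let
$\LL=\bigoplus_x\Z[q^{-1}]e_x$.
\begin{enumerate}
\item For each $x=(b,b')$, the set $e_x+q^{-1}\LL$ contains exactly one
$\Psi$-invariant vector $b\dia b'$. It is given by \eqref{eq:intro}.
\item We have $b\dia b'\in e_x+\sum_{y<x}q^{-1}\Z[q^{-1}]\,e_y$.
\item The vectors $b\dia b'$ are a basis of $\LL$ over $\Z[q^{-1}]$, of
$\aM\otimes_\A\aM'$ over $\A$, and of $M\otimes M'$ over $\Qq$.
\item With this basis $M\otimes M'$ is weakly based, and its bar map is $\Psi$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma~\ref{lem:a}, $N$ strictly lowers the order, and hence $d$, while $p$
does not enlarge supports. So $(pN)^{d(x)+1}e_x=0$, and the vector
\[
w=\sum_{k=0}^{d(x)}(-pN)^ke_x=\sum_{y\le x}w_ye_y
\]
satisfies $w=e_x-pNw$. In particular every $w_y$ is bar-invariant. Define
$b\dia b'=w+Nw$. Then
\[
b\dia b'\;=\;\sum_{y\le x}w_y\,a_y\;=\;e_x+(Nw-pNw).
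\]
The first expression shows that $b\dia b'$ is $\Psi$-invariant. The second
gives (2), as $Nw$ is supported on $\{y: y<x\}$. Part (3) follows from the
unitriangularity in (2), by induction on $d$.

A $\Psi$-invariant vector in $q^{-1}\LL$ has coordinates in the new basis which
are bar-invariant and lie in $q^{-1}\Z[q^{-1}]$, so it is zero. This gives the
uniqueness in (1).

Finally, $\Psi$ is the anti-linear map fixing the new basis. Condition (a)
follows from (2), condition (b) from (3) and \eqref{eq:Delta}, and condition (c)
is \eqref{eq:compat}.
\end{proof}

\begin{rem}\label{rem:int}
The map $\Psi$ fixes an $\A$-basis of $\aM\otimes_\A\aM'$. Hence $\Psi^2=1$,
and both $\Psi$ and $\Theta$ preserve $\aM\otimes_\A\aM'$. This recovers
\cite[Propositions~2.4 and~2.6]{BW16}.
\end{rem}

Now let $\la_1,\dots,\la_\ell\in X^+$ and $0\le r\le\ell$, and consider the
module $\T^\ula$ of \eqref{eq:T}. Let $\B_j$ be the canonical basis of its
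$j$th factor, and let $\LL^\ula$ be the $\Z[q^{-1}]$-span of the
\emph{standard basis} $\B_1\otimes\dots\otimes\B_\ell$. For $\ell=1$, let
$\Psi$ be the bar map. For $\ell>1$, write
\begin{equation}\label{eq:split}
\T^\ula=\T'\otimes L(\la_\ell)\quad\text{if } r<\ell,\qquad\qquad
\T^\ula=\dL(\la_1)\otimes\T'\quad\text{if } r=\ell.
\end{equation}
Then $\T'$ is again of the form \eqref{eq:T}, and we define
$\Psi=\Theta\circ(\Psi\otimes\Psi)$ recursively. Any other bracketing gives the
same map, by Proposition~\ref{prop:br} below. We can now prove
\cite[Theorem~2.9]{BW16}.

\begin{thm}\label{th:main}
Let $(b_1,\dots,b_\ell)$ range over $\B_1\times\dots\times\B_\ell$.
\begin{enumerate}
\item The set $b_1\otimes\dots\otimes b_\ell+q^{-1}\LL^\ula$ contains exactly
one $\Psi$-invariant vector $b_1\dia\cdots\dia b_\ell$.
\item In the standard basis, this vector has coefficient $1$ at
$b_1\otimes\dots\otimes b_\ell$, and its other coefficients lie in
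$q^{-1}\Z[q^{-1}]$.
\item These vectors are a basis of $\LL^\ula$ over $\Z[q^{-1}]$, of
$\A\otimes_{\Z[q^{-1}]}\LL^\ula$ over $\A$, and of $\T^\ula$ over $\Qq$.
\item The projection
$\LL^\ula\cap\Psi(\LL^\ula)\to\LL^\ula/q^{-1}\LL^\ula$ is an isomorphism.
\end{enumerate}
\end{thm}

\begin{proof}
We prove (1)--(3) by induction on $\ell$, together with the assertion that
this basis makes $\T^\ula$ weakly based with bar map $\Psi$. The case $\ell=1$
is in \S\ref{sec:setup}. For $\ell>1$, Theorem~\ref{th:two} applies to
\eqref{eq:split}, and its lattice $\LL$ equals $\LL^\ula$ by (3) for $\T'$.

If $r<\ell$, put $b=b_1\dia\cdots\dia b_{\ell-1}$ and
$b_1\dia\cdots\dia b_\ell=b\dia b_\ell$. Since
$b\otimes b_\ell\equiv b_1\otimes\dots\otimes b_\ell$ modulo $q^{-1}\LL^\ula$,
Theorem~\ref{th:two} gives (1), (3) and the added assertion. It also gives
(2), because the correction terms $e_y$ have last factor different from
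$b_\ell$. If $r=\ell$, take $b_1\dia(b_2\dia\cdots\dia b_\ell)$ and argue with
the first factor instead.

By (1) and (3), $\LL^\ula\cap\Psi(\LL^\ula)$ consists of the vectors whose
coordinates in the new basis lie in $\Z[q^{-1}]\cap\Z[q]=\Z$. This proves (4).
\end{proof}

Let $\beta$ be an arbitrary bracketing of \eqref{eq:T}, with outermost
splitting $V_1\otimes V_2$ and induced bracketings $\beta_1,\beta_2$. Either
$V_1$ has only lowest weight factors or $V_2$ has only highest weight factors,
so $\Theta$ acts on $V_1\otimes V_2$. Hence
$\Psi_\beta=\Theta\circ(\Psi_{\beta_1}\otimes\Psi_{\beta_2})$ is defined
recursively, and it satisfies \eqref{eq:compat}.

\begin{prop}\label{prop:br}
We have $\Psi_\beta=\Psi$ for every bracketing $\beta$.
\end{prop}

\begin{proof}
Let $\ell>1$, and suppose that $r<\ell$. Deleting the last factor turns $\beta$
into a bracketing $\beta'$ of $\T'$. We claim that
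\[
\Psi_\beta(v\otimes\eta)=\Psi_{\beta'}(v)\otimes\eta\qquad(v\in\T').
\]
If $V_2$ is the last factor alone, this holds because $\U^+_\nu\eta=0$ for
$\nu\neq0$. Otherwise $V_2=V_2'\otimes L(\la_\ell)$, and we consider
$\iota:V_2'\to V_2$, $v\mapsto v\otimes\eta$. By induction on $\ell$, the map
$\iota$ intertwines the bar maps. By \eqref{eq:Delta} it commutes with $\U^+$,
so $1\otimes\iota$ intertwines the actions of $\Theta$. The claim follows.

Again by induction, $\Psi_{\beta'}=\Psi$ on $\T'$. The claim and
\eqref{eq:compat} now show that $\Psi_\beta$ fixes the vectors $a_x$ attached
to \eqref{eq:split}. By Lemma~\ref{lem:a} these form a basis fixed by $\Psi$,
so $\Psi_\beta=\Psi$. If $r=\ell$, we delete the first factor and use the map
$v\mapsto\xi\otimes v$, which commutes with $\U^-$.
\end{proof}

\subsection{Relation to earlier constructions}

The argument above shares with \cite{BW16} the facts in \S\ref{sec:setup} and
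the computation in Lemma~\ref{lem:a}. It does without the remaining inputs of
that proof:
\begin{itemize}
\item the generation of the $\A$-forms and the integrality of $\Theta$ on
tensor products \cite[Lemmas~2.2(2), 2.3(2), Propositions~2.4, 2.6]{BW16};
\item the identity $\Theta\bar\Theta=1$ and the proof of
\cite[Theorem~27.3.2]{Lu93}, including the lemma \cite[24.2.1]{Lu93};
\item the tensor product rule for crystal bases \cite[20.2.2]{Lu93}, which is
needed to keep the induction among based modules;
\item the comultiplication identities for $\Theta$, on which the associativity
in \cite[27.3.6]{Lu93} rests.
\end{itemize}
We do not reprove the crystal tensor product rule. Since $b\dia b'$ and
$b\otimes b'$ span the same lattice $\LL$ and agree modulo $q^{-1}\LL$, that
rule gives the crystal condition for the new basis just as it does in
\cite{Lu93, BW16}.

In symmetric type there are geometric and categorical constructions for
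products of highest weight modules, due to Zheng \cite{Zh14} and Webster
\cite{We15}. More recently Fang and Lan \cite{FL25} and Fang and He
\cite{FH25, FH26}, starting from the bases of \cite{Lu93, BW16}, have realized
them by means of a larger quantum group. These deeper methods yield positivity,
which is not visible in the alternating sum \eqref{eq:intro}.

\end{document}
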